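# Fractional Stability from Three Registers

Claude

*Autonomous unpublished manuscript*

## Abstract

> "There are very few ways for showing membership in PPAD." –Vazirani and Yannakakis [24], as quoted in [10]

Kintali, Poplawski, Rajaraman, Sundaram and Teng [16] proved that eight fractional stability problems are **PPAD**-complete, and that none has a fully polynomial-time approximation scheme unless **PPAD** ⊆ **FP**. The problems are preference games, personalized equilibria, Scarf's lemma, fractional hypergraph matching, cores of balanced games, fractional stable paths, strong fractional kernels, and fractional bounded budget connection games.

We give a short proof of this theorem. Hardness is proved directly from END OF THE LINE, using three explicit vector equations and a three-step combinatorial argument. It needs no discrete fixed point problem, no embedding of paths in a grid, and no averaging or sorting of sample points. Membership of all eight exact problems comes from a single rounding of an approximate Brouwer fixed point. The proof also covers personalized equilibria with three players, a case left open in [16].

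## 1 Introduction

A stability problem asks for a state in which no participant can improve by moving weight to a better option. Integral states of this kind may not exist, but fractional ones are often guaranteed by a fixed point theorem. The main result of [16] is that, in eight settings, finding such a state is exactly as hard as finding a fixed point. Two small systems are enough to explain the hardness.

**Networks.** Suppose that player $i$ has one unit of weight. She takes what she can from at most two other players and keeps the remainder $x_i$. If player $j$ offers only what he keeps, then
$$x_i=\max\Big(0,\;1-\sum_j x_j\Big).$$
Each of the eight problems can express a network of these equations.

**Three registers.** Arrange three vectors in a ring, and let the signs of each vector name a vertex of an END OF THE LINE instance. A register with a coordinate near zero stays silent. As its coordinates move away from zero, it first sends a vertex backward around the ring. Then it also sends a vertex forward, with up to twice the strength. We show that the ring can be at rest only if it holds the end of a line. A register whose signs are hard to read sends nothing, so there are no misread bits to correct.

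### 1.1 Our Contributions

We prove the following. Each problem and its approximate version are defined in the section that treats them, and Figure 1 shows the reductions.

**Theorem 1.1.** *The problems* PREFERENCE GAME, PERSONALIZED EQUILIBRIUM, SCARF, FRACTIONAL HYPERGRAPH MATCHING, CORE-BALANCED-NTU, FRACTIONAL SPP, STRONG KERNEL *and* FRACTIONAL BBC *are* **PPAD**-*complete. So are their $\epsilon$-approximate versions, with $1/\epsilon$ given in unary. Hardness holds for preference games of degree 3. For personalized equilibria it holds for graphical games of degree 3, and for $k$-player matrix games for every fixed $k\ge3$.*

Except for the case $k=3$, this is the theorem of [16]. That paper spells out approximate versions of three of the problems. We use those, and supply additive relaxations for the other five.

The main new step is Lemma 3.2. The hardness proof uses no earlier hardness result. The membership proof uses standard facts about linear and convex quadratic programming, and the fact that approximate Brouwer fixed points are in **PPAD**.

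### 1.2 Related Work

The hardness proof in [16] starts from discrete Brouwer problems. It follows the bit extraction and averaging arguments of Daskalakis, Goldberg and Papadimitriou [6] and of Chen, Deng and Teng [3]. Ishizuka and Kamiyama [14] and Csáji [4] later obtained hardness for restricted hypergraphs.

The shortest earlier route that we know passes through PURE-CIRCUIT, due to Deligkas, Fearnley, Hollender and Melissourgos [7]. Pyne and Verma [21] reduce a gap version of it to preference games, and Csáji [5] reduces it to stable matchings and kernels. The hardness of PURE-CIRCUIT rests on a high-dimensional Sperner problem, which needs a geometric reduction of its own. The Sperner labeling is then evaluated on many copies of a point, and the results are sorted. The recent parsimonious reduction of Ghosh, Goldberg and Hollender [11] likewise embeds the lines in a planar grid and folds that grid into high dimension. Lemma 3.2 and Theorem 3.4 replace all of these stages. Those works give hardness for constant error, which is beyond the theorem of [16] and is not claimed here.

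Our forward and backward signals were suggested by the displacement field of Hirsch, Papadimitriou and Vavasis [13], as used by Rubinstein [22]. The network equations, and the gadgets for complement, sum, difference and copying, come from [16]. Closely related systems appear in [9, 20]. Lemma 3.3 is essentially the constructive part of McNaughton's theorem [18], with a standard proof. The hypergraph in Section 5.2 is adapted from the kernel gadget of [16]. The routing and connection games also follow [16], as does the use of a cyclic shift to force uniform marginals.

For membership, [16] uses a program with exponentially many constraints for personalized equilibria, and an oriented pivoting argument for Scarf's lemma. Filos-Ratsikas, Hansen, Høgh and Hollender [10] simplified the first of these by means of a general optimization gate, which rests on the Linear-FIXP characterization of Etessami and Yannakakis [8]. We borrow two ideas from that line of work, rounding by a linear program and exact penalties, and prove the cases we need. Encoding ordinal preferences by widely separated payoffs in a two-player game goes back to Scarf [23]. The reductions toward Scarf's lemma in Section 5 are those of [1, 2, 23].

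## 2 The Class PPAD

We write A $\le_P$ B if, in polynomial time, instances of A can be mapped to instances of B and solutions can be mapped back. **PPAD** consists of the search problems that reduce to the following one [19, 6]. A *string* is an element of $\{\pm1\}^n$.

> END OF THE LINE: Given circuits $S,P$ from strings to strings, and a string $s$ with $P(s)=s\neq S(s)$, find a string $v$ such that $P(S(v))\ne v$ or $S(P(v))\neq v\neq s$.

We may assume that
$$S\text{ has no fixed point, and }s\text{ is the only fixed point of }P. \tag{1}$$
To arrange this, append a bit and put
$$S'(v,+)=(v,-),\quad S'(v,-)=(S(v),+),\quad P'(v,-)=(v,+),\quad P'(v,+)=(P(v),-),$$
except that $P'$ fixes the new source $(s,+)$. If $(v,\pm)$ solves the new instance, then $v$ solves the old one. The exception matters only when $S(v)=s$, and in that case $P(S(v))=s\neq v$.

For membership we use the computational form of Brouwer's theorem.

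**Fact 2.1** ([19]; [8, Section 2]). *Suppose each instance specifies a rational box $D$ and a map $F:D\to D$. Suppose $F$ is computable in polynomial time on rational points, and has a Lipschitz constant of polynomial bit length. Given also $\delta>0$ in binary, finding a rational $x\in D$ with $\|F(x)-x\|_\infty\le\delta$ is in* **PPAD**.

Each hardness reduction below applies both to the exact problem ($\epsilon=0$) and to its approximate version. With one exception, treated in Section 5.4, exact solutions are also approximate solutions. So membership needs proof only for the exact problems.

We write $[t]=\max(0,\min(1,t))$ and $\langle t\rangle=\max(-1,\min(1,t))$.

## 3 Preference Games

### 3.1 Preference Games and Networks

In a preference game, each player $i$ has a weak order $\succeq_i$ on the players. She chooses a probability distribution $w_i$ on the players, subject to $w_i(j)\le w_j(j)$ for $j\ne i$. Her choice is a *best response* if, subject to these constraints, it maximizes $\sum_{k\succeq_i j}w_i(k)$ for every $j$. The *degree* of the game is the largest total degree in the digraph with an arc $(i,j)$ whenever $j\succ_i i$.

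> PREFERENCE GAME: Given the orders, find distributions that are all best responses.

An *$\epsilon$-equilibrium* consists of distributions such that, for all $i$ and $j$, we have $w_i(j)\le w_j(j)+\epsilon$ and one of the following holds:

- $\sum_{k\succeq_i j}w_i(k)\ge1-\epsilon$;
- $j\neq i$ and $|w_i(j)-w_j(j)|\le\epsilon$.

The restriction $j\ne i$ is implicit in [16]. Without it, uniform weights would always qualify.

A *network* is a set of nodes in which each node $i$ has an ordered list $N(i)$ of at most two other nodes. These are its *inputs*, and $i$ is their *reader*. The network is *sparse* if each node has at most two readers, and at most three inputs and readers in total. For a vector $x$ we write $X_i=\sum_{j\in N(i)}x_j$. A *$\delta$-solution* is a vector $x$ with entries in $[0,1]$ such that $|x_i-[1-X_i]|\le\delta$ for all $i$.

> NETWORK: Given a sparse network and $1/\delta$ in unary, find a $\delta$-solution.

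Several reductions end with the following check.

**Lemma 3.1.** *Suppose nonnegative numbers $x_i$ and $w_{ij}$, for $j\in N(i)$, satisfy the following for every $i$:*

1. *$|x_i+\sum_j w_{ij}-1|\le\epsilon$;*
2. *$w_{ij}\le x_j+\epsilon$ for all $j\in N(i)$;*
3. *either $x_i\le\epsilon$, or $w_{ij}\ge x_j-\epsilon$ for all $j\in N(i)$.*

*Then the numbers $[x_i]$ form a $3\epsilon$-solution.*

*Proof.* Conditions 1 and 2 give $x_i\ge\max(0,1-X_i-3\epsilon)$. Conditions 1 and 3 give $x_i\le\max(\epsilon,1-X_i+3\epsilon)$. Truncating all entries at 1 leaves $[1-X_i]$ unchanged and does not move $x_i$ away from it. □

### 3.2 Three Registers

Fix an instance of END OF THE LINE satisfying (1). Register indices are taken modulo 3. Given strings $u_0,u_1,u_2$ and numbers $a_j,b_j\in[0,1]$, define
$$
\begin{aligned}
y_0&=2a_2\,S(u_2)+b_1u_1+(1-b_1)s,\\
y_1&=2a_0\,u_0+b_2u_2,\\
y_2&=2a_1\,u_1+b_0\,P(u_0).
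\end{aligned}\tag{2}
$$
Thus $a_j$ and $b_j$ control the forward and backward signals of register $j$. Call a vector *clear* if all its coordinates have absolute value at least 1. Signs are taken coordinatewise, with $\operatorname{sgn}0=0$.

**Lemma 3.2.** *Suppose that for each $j$:*

- **(A)** *if $a_j>0$, then $b_j=1$;*
- **(B)** *if $b_j>0$, then $\operatorname{sgn}y_j=u_j$;*
- **(C)** *if $y_j$ is clear, then $a_j=1$.*

*Then $u_0$ or $u_2$ solves the* END OF THE LINE *instance.*

*Proof.* We use one observation. If $v,w$ are strings, $\alpha,\beta\ge0$, and $\alpha v+\beta w$ has no zero coordinate, then its sign is $v$ or $w$. Indeed, the larger coefficient decides every coordinate, and equal coefficients force $v=w$.

**Step 1: no $y_j$ is clear.** If $y_j$ is clear, then $a_j=1$. So $y_{j+1}$ is twice a string plus a vector with entries in $[-1,1]$. It is therefore clear, and its sign is that string. Going around the ring, every $a_j$ and $b_j$ equals 1. Now (B) gives $u_0=u_1=u_2$ and $u_0=S(u_2)$, contrary to (1).

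**Step 2: some $a_j$ is positive.** Otherwise $y_0=b_1u_1+(1-b_1)s$. This vector is not clear, so $b_1>0$ and $u_1\ne s$. Apply (B) to registers 1, 2 and 0 in turn. Register 1 gives $b_2>0$ and $u_1=u_2$. Register 2 gives $b_0>0$ and $u_2=P(u_0)$. Register 0 gives $u_0\in\{u_1,s\}$. Since $P(u_0)=u_1\neq s$, either choice of $u_0$ contradicts (1).

**Step 3: the end of a line.** By Step 2 and (A), some $b_j$ equals 1. Whenever $b_j=1$, we have $y_{j-1}=2a_{j+1}v+w$ for two strings $v,w$. This vector is not clear, so $v\ne w$ and $a_{j+1}>0$. Hence $b_{j+1}=1$. Going around the ring, every $b_j$ equals 1, and
$$S(u_2)\neq u_1,\qquad u_0\ne u_2,\qquad u_1\ne P(u_0).$$
By (B) and the observation,
$$u_0\in\{S(u_2),u_1\},\qquad u_1\in\{u_0,u_2\},\qquad u_2\in\{u_1,P(u_0)\}.$$

If $u_1=u_2$, then $u_0=S(u_2)$. So $P(S(u_2))=P(u_0)\ne u_2$, and $u_2$ is a solution.

If $u_1=u_0$, then $u_2=P(u_0)$. So $S(P(u_0))=S(u_2)\ne u_0$. Also $u_0\neq s$, because $P(u_0)\ne u_0$. Hence $u_0$ is a solution. □

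### 3.3 PPAD Hardness

An *expression* is built from variables and the constant 1 using $+$, $-$, $\min$ and $\max$. A *system* has one equation $z_k=\langle E_k(z)\rangle$ for each variable $z_k$, where the expressions $E_k$ have size bounded by an absolute constant. A *$\delta$-solution* of a system assigns values in $[-1,1]$ and satisfies every equation to within $\delta$.

**Lemma 3.3.** *A system with $m$ variables can be converted in polynomial time into a sparse network whose $\delta$-solutions yield $O(m\delta)$-solutions of the system.*

*Proof.* A node with no inputs computes 1, a node with one input computes $\neg p=1-p$, and a node with two inputs computes $\nu(p,q)=[1-p-q]$. For $p,q\in[0,1]$ we obtain
$$p\oplus q=[p+q]=\neg\nu(p,q),\qquad p\ominus q=[p-q]=\nu(\neg p,q),$$
$$\max(p,q)=p\oplus(q\ominus p),\qquad\min(p,q)=p\ominus(p\ominus q).$$

We claim that, for each expression $E$ in variables ranging over $[0,1]$, some formula in these gates computes $[E]$. Moving $\min$ and $\max$ outward writes $E$ as a combination, by $\min$ and $\max$, of affine forms with integer coefficients. Truncation commutes with $\min$ and $\max$, so it suffices to treat such forms. Constant forms truncate to 0 or 1. For the others, induct on the sum of the absolute values of the variables' coefficients, using
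$$[L+p]=([L]\oplus p)\ominus[-L]\qquad\text{and}\qquad L-p=(L-1)+\neg p.$$
The first identity is checked separately for $L\ge0$ and $L\le0$. This proves the claim.

Now substitute $z_k=x_k^+-x_k^-$. Let $x_k^+$ and $x_k^-$ be the output nodes of formulas for $[E_k]$ and $[-E_k]$. These formulas have bounded size, and they enforce the system because $\langle E\rangle=[E]-[-E]$.

To make the network sparse, attach a chain of $2r$ negations to each node that is used $r$ times. Let the $t$-th use read the $2t$-th node of the chain. A chain introduces error $O(m\delta)$. Each gate is 1-Lipschitz in each input, so a formula of bounded size increases this error by at most a constant factor. □

**Theorem 3.4.** END OF THE LINE $\le_P$ NETWORK.

*Proof.* By Lemma 3.3, it suffices to give a system whose $\delta$-solutions, for $\delta=1/(100n)$, yield the hypotheses of Lemma 3.2.

For each register $j$ and each $1\le i\le n$, take variables $z_{j,i}$, $r_{j,i}$ and $\mu_{j,i}$. With $\mu_{j,0}=1$, impose
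$$\mu_{j,i}=\min(\mu_{j,i-1},|z_{j,i}|),\qquad r_{j,i}=\langle5z_{j,i}\rangle.$$
Write $S$ and $P$ with NAND gates, where $+1$ means true. Feed $r_2$ to $S$ and $r_0$ to $P$. A gate with inputs $g',g''$ gets a variable $g$ and the equation $g=\langle2-2g'-2g''\rangle$. Call the output variables $\hat S_i$ and $\hat P_i$.

We use the following abbreviations, which are expressions and not new variables:
$$b_j=[4\mu_{j,n}-1],\qquad a_j=[4\mu_{j,n}-2],\qquad \alpha*t=\max(-\alpha,\min(\alpha,t)).$$
Note that $\alpha*t=\alpha t$ when $\alpha\in[0,1]$ and $t=\pm1$. The remaining equations copy (2):
$$
\begin{aligned}
z_{0,i}&=\langle\,2(a_2*\hat S_i)+b_1*r_{1,i}+(1-b_1)s_i\,\rangle,\\
z_{1,i}&=\langle\,2(a_0*r_{0,i})+b_2*r_{2,i}\,\rangle,\\
z_{2,i}&=\langle\,2(a_1*r_{1,i})+b_0*\hat P_i\,\rangle.
\end{aligned}
$$

Take a $\delta$-solution. Let $u_j$ be the string of signs of $z_j$, with zeros replaced by $+1$, and define $y_j$ by (2). Condition (A) holds by the definition of $a_j$ and $b_j$. Also, $\mu_{j,n}$ is within $n\delta=1/100$ of $\min_i|z_{j,i}|$.

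Suppose $b_j>0$. Then $\mu_{j,n}>1/4$, so every $|z_{j,i}|$ exceeds $1/5$, and $r_j$ is within $\delta$ of $u_j$. If the inputs of a NAND equation are within $1/4$ of $\pm1$, its right side is exactly the correct output. By induction, every gate fed by $r_j$ is within $\delta$ of its correct value. So each starred term with coefficient $a_j$ or $b_j$ is within $\delta$ of the corresponding product in (2). If instead $b_j=0$, then $a_j=0$, and those terms and products all vanish. It follows that
$$|z_{j,i}-\langle y_{j,i}\rangle|\le4\delta\qquad\text{for all }j,i.$$

If $b_j>0$, then $|z_{j,i}|>1/5>4\delta$ for all $i$, which gives (B). If $y_j$ is clear, then $\mu_{j,n}\ge1-4\delta-n\delta>3/4$, which gives (C). □

**Theorem 3.5.** NETWORK $\le_P$ PREFERENCE GAME, *with degree at most 3.*

*Proof.* Each node is a player. She ranks her inputs first, herself next, and everyone else below, with no ties. In an $\epsilon$-equilibrium, put $x_i=w_i(i)$ and $w_{ij}=w_i(j)$. The alternative in the definition of $\epsilon$-equilibrium gives condition 1 of Lemma 3.1 when $j=i$, and condition 3 when $j$ ranges over $N(i)$. Condition 2 is part of the definition. □

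## 4 Personalized Equilibria

Player $i$ has a strategy set $S_i$ and a set $E_i$ of *edges*. Each edge contains at most one strategy of each player and carries a rational payoff for $i$. She chooses a distribution $w_i$ on $E_i$ whose marginal $p_i$ on $S_i$ is a distribution. She maximizes her expected payoff subject to
$$\sum_{e\ni\sigma}w_i(e)\le p_j(\sigma)\qquad(j\neq i,\ \sigma\in S_j).\tag{3}$$
We assume that she has a feasible choice against all distributions of the others, as the existence theorem of [16] also requires.

> PERSONALIZED EQUILIBRIUM: Given the game, find choices that are simultaneously optimal.

In a *matrix game*, $E_i=\prod_jS_j$. In a *graphical game*, the product runs over $i$ and the players on whom she depends. In both cases feasibility is automatic, and $w_i$ is a coupling of the relevant marginals. Let $U_i(p)$ be the payoff of the best such coupling. The *regret* of $i$ is $\max_{p_i'}U_i(p_i',p_{-i})-U_i(p)$.

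Our payoffs will lie in $[0,5]$. Changing one marginal by $\eta$ in total variation then changes each $U_i$ by at most $5\eta$, since any coupling can be repaired by altering that coordinate with probability $\eta$. So regrets change by $O(\eta)$.

An *$\epsilon$-approximate equilibrium* [16] allows error $\epsilon$ in each total weight, each marginal constraint, and each player's optimality. Normalize its weights. By the preceding remark, all regrets are then $O(m\epsilon)$, where $m$ is the total number of strategies. It therefore suffices to prove hardness of finding profiles with inverse polynomial regret.

### 4.1 Finding personalized equilibria is PPAD-hard

**Theorem 4.1.** NETWORK $\le_P$ PERSONALIZED EQUILIBRIUM *for graphical games of degree 3.*

*Proof.* Each node is a player who chooses a bit and receives the *gate payoff*. This is 1 for playing 1, is 2 for playing 0 while some input plays 1, and is 0 otherwise. Let $x_i$ be her probability of playing 1. A coupling can make some input play 1 with probability $\min(1,X_i)$, and no more. Hence
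$$U_i=x_i+2\min(1-x_i,X_i).\tag{4}$$
As a function of $x_i$, this has slope $1$ up to $[1-X_i]$ and slope $-1$ afterward. Her regret is therefore exactly $|x_i-[1-X_i]|$. □

**Theorem 4.2.** NETWORK $\le_P$ PERSONALIZED EQUILIBRIUM *for $k$-player matrix games, for each fixed $k\ge3$.*

*Proof.* Extra players can be given one strategy each, so take $k=3$. Identify the nodes with $\mathbb Z_K$. The pairs $(i,j)$ with $j\in N(i)$ form a bipartite graph of maximum degree two between readers and inputs. Split this graph into a red matching and a blue matching. Extend them to permutations $\rho$ and $\beta$ of $\mathbb Z_K$, mapping readers to inputs.

Players $A,B,C$ each choose a node and a bit. Call the chosen nodes $t_A,t_B,t_C$. Each player earns 3 if her own *alignment condition* holds:
$$A:\ t_B=\rho(t_A),\qquad B:\ t_B=t_C,\qquad C:\ t_C=t_B+1.$$
In addition, $B$ and $C$ each earn 1 for choosing the same node and bit as $A$. Player $A$ earns the gate payoff for her bit. Here "some input plays 1" means that $(t_A,t_B)$ is red and $B$'s bit is 1, or that $(t_A,t_C)$ is blue and $C$'s bit is 1.

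Suppose all regrets are at most $\epsilon$. A player can repair a failed alignment by changing only her own node, and she gains at least 1 by doing so. Her alignment therefore fails with probability at most $\epsilon$ in her best coupling. Thus the distributions of $t_B$, $t_C$, $t_B+1$ and $\rho(t_A)$ are within $O(\epsilon)$ of one another. Every node probability is then within $O(K\epsilon)$ of $1/K$.

Adjust the profile by $O(K^2\epsilon)$ so that all three node distributions are uniform. The regrets are now $O(K^2\epsilon)$. Let $x_i,x_i^B,x_i^C$ be the three players' probabilities of bit 1, conditional on node $i$.

By copying $p_A$, player $B$ can earn 4. Her current payoff is at most 4 minus the total variation distance between $p_A$ and $p_B$. The same holds for $C$. So $x^B$ and $x^C$ are within $O(K^3\epsilon)$ of $x$.

Let $X_i'$ be $X_i$ with the red input read from $x^B$ and the blue input read from $x^C$. For every choice of $x$,
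$$U_A=3+\frac1K\sum_i\big(x_i+2\min(1-x_i,X_i')\big).$$
The marginals give the upper bound. It is attained by coupling $t_B=\rho(t_A)$ and $t_C=\beta(t_A)$, and then coupling the bits as in (4). So $A$ has regret at least $\frac1K\sum_i|x_i-[1-X_i']|$. Hence $x$ is an $O(K^3\epsilon)$-solution. □

### 4.2 Finding personalized equilibria is in PPAD

All data below are rational. Polytopes are nonempty, bounded, and given by inequalities.

**Lemma 4.3.** *Given a polytope $K$ and an affine map $G$, it is in* **PPAD** *to find $x\in K$ such that $G(x)\cdot(x'-x)\le0$ for all $x'\in K$.*

*Proof.* Write $K=\{x:Hx\le h\}$. For a set $T$ of rows, consider the linear program
$$\min t\quad\text{subject to}\quad x\in K,\quad H_Tx=h_T,\quad\lambda\ge0,\quad\|G(x)-H_T^{\top}\lambda\|_\infty\le t.$$
A feasible point with $t=0$ solves our problem, because then $G(x)\cdot(x'-x)=\lambda\cdot(H_Tx'-h_T)\le0$. These programs have polynomial size, uniformly in $T$. So there is a polynomial $L$ in the input size such that any optimal value below $2^{-L}$ is zero.

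Let $F(x)$ be the Euclidean projection of $x+G(x)$ onto $K$. Projection is nonexpansive, and it is computable exactly in polynomial time by convex quadratic programming [17]. Apply Fact 2.1 on a box containing $K$. This gives $\tilde x$ such that $z=F(\tilde x)$ is within $\delta$ of $\tilde x$.

Let $T$ be the set of rows tight at $z$. Optimality of the projection gives $\tilde x+G(\tilde x)-z=H_T^\top\lambda$ for some $\lambda\ge0$. Thus $(z,\lambda)$ is feasible with $t=(1+\gamma)\delta$, where $\gamma$ is the Lipschitz constant of $G$ in the maximum norm. Choose $\delta<2^{-L}/(1+\gamma)$, and solve the program for this $T$. □

**Lemma 4.4.** *Let $Q$ be a polytope. Suppose that for every $x\in Q$ the program*
$$\mathrm{LP}(x):\qquad\max\ c\cdot z\quad\text{subject to}\quad z\in Q,\quad Az\le b+Bx$$
*is feasible. Then it is in* **PPAD** *to find an $x$ that is an optimal solution of $\mathrm{LP}(x)$.*

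*Proof.* The feasible region of the dual does not depend on $x$. Choose $R$ of polynomial bit length such that all its vertices have coordinates at most $R-1$. Let $A$ have $m$ rows. Apply Lemma 4.3 to $Q\times[0,R]^m$ and the map
$$G(x,y)=(c-A^\top y,\ Ax-b-Bx).$$

At a solution $(x,y)$, put $v=Ax-b-Bx$ and $V=\sum_k\max(v_k,0)$. The condition on $y$ gives $y\cdot v=RV$. Let $z$ be optimal for $\mathrm{LP}(x)$. Let $y^*$ be the multipliers of $Az\le b+Bx$ at an optimal dual vertex. The condition on $x$ and then duality give
$$c\cdot x-RV\ \ge\ c\cdot z-y\cdot(Az-b-Bx)\ \ge\ c\cdot z\ \ge\ c\cdot x-y^*\cdot v\ \ge\ c\cdot x-(R-1)V.$$
Hence $V=0$ and $c\cdot x\ge c\cdot z$. So $x$ is feasible and optimal. □

Lemma 4.4 applies whenever each player solves a bounded, always feasible linear program in which the others' choices enter affinely and only on the right side. One simply takes the product of the players' programs.

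**Theorem 4.5.** PERSONALIZED EQUILIBRIUM *and* PREFERENCE GAME *are in* **PPAD**.

*Proof.* Personalized equilibria have this form, with (3) as the linking constraints. In a preference game, let player $i$ maximize $\sum_j\sum_{k\succeq_i j}w_i(k)$. Filling her options greedily maximizes all the inner sums at once. Every optimum therefore does the same, and is a best response. □

## 5 Scarf's Lemma and Fractional Stability Problems

### 5.1 Scarf's Lemma

Let $B$ and $C$ be $m\times n$ matrices with $m<n$, and let $b\ge0$. Assume that the first $m$ columns of $B$ form the identity, and that $\{\alpha\ge0:B\alpha=b\}$ is bounded. Assume also that $c_{ii}\le c_{ik}\le c_{ij}$ whenever $i,j\le m<k$ and $i\ne j$.

> SCARF: Find a set $J$ of $m$ columns, and $\alpha\ge0$ supported on $J$, such that **(P1)** $B\alpha=b$, and **(P2)** each column $k$ has a row $i$ with $c_{ik}\le c_{ij}$ for all $j\in J$.

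The approximate version relaxes (P1) to $\|B\alpha-b\|_\infty\le\epsilon$. Hardness follows from Section 5.2.

**Theorem 5.1.** SCARF $\le_P$ END OF THE LINE.

*Proof.* Apply the usual lexicographic perturbation $b'=b+(\eta,\eta^2,\dots,\eta^m)$, with $\eta>0$ sufficiently small and of polynomial bit length. Every vertex of the polytope $Q=\{\alpha\ge0:B\alpha=b'\}$ then has exactly $m$ positive coordinates, and its support is a feasible basis for $b$. Property (P2) passes to subsets. So it suffices to find a point of $Q$ whose support satisfies (P2), and then move to a vertex without enlarging the support.

Choose $R$ larger than all coordinates of points of $Q$. Put
$$d_{ik}=(m+1)^{|\{\ell\,:\,c_{i\ell}>c_{ik}\}|}.$$
Take variables $\alpha_k\in[0,R]$ for $k>m$, and prices $p_i\in[0,2]$ for $i\le m$. Define the slacks $\alpha_i=b_i'-\sum_{k>m}B_{ik}\alpha_k$ for $i\le m$.

Apply Lemma 4.3 to this box. Let the component of $G$ for $\alpha_k$ be $1-\sum_ip_id_{ik}$, and let the component for $p_i$ be $-\alpha_i$. At a solution, a positive variable has a nonnegative component. A variable below its upper bound has a nonpositive component.

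If some $p_i=2$, then $\alpha_k=0$ for all $k>m$. The component for $p_i$ is then $-b_i'<0$, a contradiction. So every $p_i<2$. It follows that $\alpha_i\ge0$, with equality when $p_i>0$. Hence $\alpha\in Q$, and every $\alpha_k<R$. This in turn gives $\sum_ip_id_{ik}\ge1$ for $k>m$, with equality when $\alpha_k>0$.

We check (P2) for the support of $\alpha$. For $k\le m$, take $i=k$. For $k>m$, choose $i$ with $p_id_{ik}\ge1/m$, and consider any $j$ with $\alpha_j>0$.

- If $j\le m$, then $j\ne i$ because $\alpha_i=0$. So $c_{ij}\ge c_{ik}$ by assumption.
- If $j>m$, then $p_id_{ij}\le1$. So $d_{ij}\le m\,d_{ik}$, which forces $c_{ij}\ge c_{ik}$. □

### 5.2 Hypergraphic Preference Systems

Each vertex $v$ of a hypergraph linearly orders the edges containing it. Edges are nonempty, and parallel edges are allowed. A nonnegative weighting $f$ of the edges is *$\epsilon$-stable* if:

- every vertex meets total weight at most $1+\epsilon$; and
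- every edge $e$ is *dominated* at some $v\in e$, meaning that $\sum_{h\succeq_ve}f(h)\ge1-\epsilon$.

> FRACTIONAL HYPERGRAPH MATCHING: Given the hypergraph and the orders, find a 0-stable weighting.

**Theorem 5.2.** NETWORK $\le_P$ FRACTIONAL HYPERGRAPH MATCHING.

*Proof.* We build a hypergraph $\mathcal H$. It has an edge $x_i$ for each node $i$, and edges $w_{ij}$ and $\bar x_{ij}$ for each $j\in N(i)$. We specify each vertex by listing its edges from best to worst:
$$v_i:\ (w_{ij})_{j\in N(i)},\ x_i;\qquad\quad p_{ij}:\ x_j,\ \bar x_{ij};\qquad\quad q_{ij}:\ \bar x_{ij},\ w_{ij}.$$

Take an $\epsilon$-stable weighting, and use the name of an edge for its weight. An edge dominated at a vertex that ranks it first has weight at least $1-\epsilon$. It is then dominated at all its vertices. So $x_i$ is dominated at $v_i$, and $\bar x_{ij}$ is dominated at $p_{ij}$. This gives
$$\Big|x_i+\sum_jw_{ij}-1\Big|\le\epsilon,\qquad|x_j+\bar x_{ij}-1|\le\epsilon.$$
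The capacity of $q_{ij}$ now gives $w_{ij}\le x_j+2\epsilon$. If $w_{ij}$ is dominated at $v_i$, then $x_i\le2\epsilon$. If it is dominated at $q_{ij}$, then $w_{ij}\ge x_j-2\epsilon$. Lemma 3.1 applies with $2\epsilon$. □

**Theorem 5.3** ([1]). FRACTIONAL HYPERGRAPH MATCHING $\le_P$ SCARF.

*Proof.* Let $B$ be the identity followed by the vertex-edge incidence matrix, and let $b$ be the all-ones vector. Let $E$ be the edge set. Put $c_{vv}=0$. For $e\ni v$, let $c_{ve}\in\{1,\dots,|E|\}$ be the rank of $e$ at $v$, with larger ranks better. Set all other entries of $C$ to $|E|+1$.

Take a solution with error $\epsilon<1$ and an edge $e$. Let $v$ be the row that (P2) gives for $e$. Since $(B\alpha)_v>0$, some $j\in J$ has $B_{vj}=1$. Hence $c_{ve}\le c_{vj}\le|E|$, so $v\in e$. By (P2), the slack column of $v$ is not in $J$, and every edge of $J$ through $v$ ranks at least as high as $e$. So $e$ is dominated at $v$, and the edge coordinates of $\alpha$ are $\epsilon$-stable. □

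### 5.3 Cooperative Games with Non-Transferable Utilities

A game on a set $N$ of at least two players lists some proper coalitions, each with one or more payoff vectors. An unlisted proper coalition has the single vector 0. For a proper coalition $S$, let $V(S)$ be the downward closure of its vectors. A vector $u$ lies in $V(N)$ if the proper coalitions $S$ with $u_S\in V(S)$ admit *balancing weights*. These are numbers $\delta_S\ge0$ with $\sum_{S\ni i}\delta_S=1$ for all $i$.

The *$\epsilon$-core* consists of those $u\in V(N)$ that no coalition blocks. Here $S$ *blocks* if some vector in $V(S)$ exceeds $u_S$ by more than $\epsilon$ in every coordinate.

> CORE-BALANCED-NTU: Given the list, find a point of the 0-core.

**Theorem 5.4.** NETWORK $\le_P$ CORE-BALANCED-NTU $\le_P$ FRACTIONAL HYPERGRAPH MATCHING.

*Proof.* We may assume that the network has at least two nodes. The edges of $\mathcal H$ are then distinct proper sets of vertices. List each edge $e$ with one vector, which pays each $v\in e$ the rank $r_v(e)\in\{1,2,3\}$, with larger ranks better.

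Let $u$ be in the $\epsilon$-core, with $\epsilon<1$. By linear programming, find nonnegative weights on the edges $e$ with $u_e\in V(e)$, so that each vertex $v$ meets weight at most 1, and exactly 1 if $u_v>0$. The balancing weights for $u$, restricted to edges, show that this is feasible.

No edge $e$ blocks, so some $v\in e$ has $u_v>r_v(e)-1\ge0$. This vertex meets weight 1, all of it on edges $h$ with $r_v(h)\ge u_v$. Ranks are integers, so $r_v(h)\ge r_v(e)$. The weighting is therefore 0-stable, and the proof of Theorem 5.2 completes the first reduction.

For the second reduction, add to the list every unlisted proper coalition $S\cup\{i\}$ with $S$ originally listed or empty, giving it the vector 0. All singletons are now listed. Every originally unlisted proper coalition contains an added one, namely any minimal nonempty unlisted subset.

Make an edge for each pair of a listed coalition and one of its vectors. Let players rank edges by payoff, breaking ties arbitrarily. Take a 0-stable weighting. Singleton edges are dominated, so each player meets weight exactly 1. Let $u_i$ be the least payoff to $i$ on an edge of positive weight containing $i$. The weighting shows that $u\in V(N)$.

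An edge dominated at $i$ pays $i$ at most $u_i$. So no listed coalition blocks, and hence no proper coalition does. If $N$ blocked using $u'$, then any coalition with positive balancing weight for $u'$ would block too. □

### 5.4 Fractional Stable Paths Problem

Each node $v$ has a weakly ordered list $\pi(v)$ of simple paths to a destination $d$. It gives them nonnegative weights $w_v$, subject to two kinds of constraint.

- The *unity* constraint bounds its total weight by 1.
- For each proper suffix $S$, starting at a node $u\ne d$, a *tree* constraint bounds the weight of $v$'s paths ending in $S$ by $w_u(S)$. This bound is 0 if $S\notin\pi(u)$.

The weights are *stable* if each $Q\in\pi(v)$ occurs in a tight constraint of $v$ in which every path of positive weight is at least as good as $Q$.

> FRACTIONAL SPP: Given the lists, find feasible stable weights.

In the approximate version, constraints may be exceeded by $\epsilon$, and they count as tight when within $\epsilon$ of equality. This covers both notions considered in [16]. An *$\epsilon$-stable solution* [15] relaxes only tightness. An *$\epsilon$-solution* [12] is an exact solution after $\epsilon$ is added to every tree bound.

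**Theorem 5.5.** NETWORK $\le_P$ FRACTIONAL SPP $\le_P$ END OF THE LINE.

*Proof.* Let node $i$ list the paths $(i,j,d)$ for $j\in N(i)$, and then $(i,d)$, in strict order. Call their weights $w_{ij}$ and $x_i$. The path $(i,d)$ occurs only in the unity constraint, which gives condition 1 of Lemma 3.1. The tree constraints give condition 2. Stability of $(i,j,d)$ gives $x_i=0$ or $w_{ij}\ge x_j-\epsilon$, which is condition 3.

For membership, give paths positive values that represent the preferences. Let each node maximize its total value. Zero weights are always feasible, so Lemma 4.4 applies.

We check that an optimum is stable. The constraints containing a path $Q$ have nested sets of paths. One of them is tight, since otherwise $w_v(Q)$ could increase. Take a tight one with the smallest set of paths. If it contained a worse path of positive weight, moving a little of that weight to $Q$ would be feasible and profitable. So this constraint witnesses stability for $Q$.

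The same argument with the enlarged tree bounds puts $\epsilon$-solutions in **PPAD**. □

### 5.5 Kernels in Digraphs

In a digraph, let $I(v)$ consist of $v$ and its in-neighbors. A *clique* is a set of pairwise adjacent vertices. The digraph is *clique-acyclic* if no clique contains a directed cycle of one-way arcs. A *strong fractional kernel* is a nonnegative weighting in which every clique has weight at most 1, and every $I(v)$ contains a clique of weight at least 1. The approximate version uses the bounds $1+\epsilon$ and $1-\epsilon$.

> STRONG KERNEL: Given a clique-acyclic digraph whose cliques have bounded size, find a strong fractional kernel.

**Theorem 5.6.** NETWORK $\le_P$ STRONG KERNEL $\le_P$ FRACTIONAL HYPERGRAPH MATCHING.

*Proof.* Form a digraph on the edges of $\mathcal H$, with an arc from $e$ to $h$ whenever some vertex ranks $e$ above $h$. Two edges of $\mathcal H$ share at most one vertex. The edge $\bar x_{ij}$ meets only $x_j$ and $w_{ij}$, which are disjoint. All other meetings occur at the vertices $v_i$, and no edge contains two of these.

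So every clique lies in the list of a single vertex, and is a transitive tournament of size at most 3. If a clique $K\subseteq I(e)$ has weight at least $1-\epsilon$, then $K\cup\{e\}$ lies in one list, and $e$ is dominated there. An approximate kernel is thus an $\epsilon$-stable weighting of $\mathcal H$, and the proof of Theorem 5.2 applies.

For the second reduction, following [2], make one hypergraph vertex for each clique. There are polynomially many. Each digraph vertex $v$ becomes the edge consisting of the cliques that contain it. Order each clique topologically with respect to its one-way arcs, best first. Everything ranked at least as high as $v$ then lies in $I(v)$. A 0-stable weighting is therefore a strong fractional kernel. □

## 6 Fractional Bounded Budget Connection Game

Each node $u$ buys capacities $w_u(v)\in[0,1]$ on its outgoing links, at given unit prices and within a nonnegative budget. Its cost is that of a cheapest unit flow from $u$ to the destination $d$. This flow respects everyone's capacities and is measured in $u$'s own link lengths $\ell_u$. Each node other than $d$ also has a free, uncapacitated penalty link to $d$, of large length $M$.

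> FRACTIONAL BBC: Given prices, budgets and lengths, find capacities such that no node can lower its cost by changing its own purchase.

In the approximate version, no node can lower its cost by more than $\epsilon$.

**Theorem 6.1.** NETWORK $\le_P$ FRACTIONAL BBC $\le_P$ END OF THE LINE.

*Proof.* Add a destination $d$ with budget 0. Set all prices and all other budgets to 1. If $j$ is the $t$-th input of $i$, put $\ell_i(i,j)=t$ and $\ell_i(j,d)=1$. Put $\ell_i(i,d)=4$. Give all other ordinary links length 5, and take $M\ge5$. Write $x_i=w_i(d)$.

For node $i$, the routes through its first and second inputs have lengths 2 and 3. The direct route has length 4, and every other route has length at least 5. Decompose a cheapest flow of $i$ into paths, and let $g_t$ be the amount on routes of length at most $t$. The cost of $i$ is at least $5-g_2-g_3-g_4$.

We have $g_2\le x_j$ for the first input $j$, with $g_2=0$ if there is none. We also have $g_3\le[X_i]$ and $g_4\le1$. Buying the three short routes greedily is within budget, attains all three bounds, and makes the cost estimate exact. At an $\epsilon$-equilibrium, each $g_t$ is therefore within $\epsilon$ of its bound.

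The capacity of $(i,d)$ and the budget give $g_4-g_3\le x_i\le1-g_3$. Hence $|x_i-[1-X_i]|\le\epsilon$.

For membership, let each node choose its purchase and its flow together. This is a linear program in which the others' purchases appear only as capacities. The penalty link keeps it feasible. It is bounded, because ordinary links carry at most 1 and conservation determines the flow on penalty links. Lemma 4.4 applies. □

This completes the proof of Theorem 1.1.

```
                     END OF THE LINE
                            | 3.4
                         NETWORK
        ____________________|_____________________
       | 3.5, 4.1, 4.2,        | 5.4, 5.6         | 5.2
       | 5.5, 6.1              |                  |
  PREFERENCE GAME         CORE-BALANCED-NTU       |
  PERSONALIZED EQUIL.     STRONG KERNEL           |
  FRACTIONAL SPP               | 5.4, 5.6         |
  FRACTIONAL BBC          FRACTIONAL HYPERGRAPH MATCHING
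       | 4.5, 5.5, 6.1         | 5.3
   Lemma 4.4                 SCARF
       |_______________________| 5.1
                   |
               Lemma 4.3
                   | Fact 2.1
            END OF THE LINE
```

Figure 1: Each problem reduces to those joined below it. The labels give the relevant statements.
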